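\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\cG}{\mathcal G}

\title{A short proof that graph-manifold groups are linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57M05, 20H20, 20E08}
\keywords{Graph manifolds, linear groups, graphs of groups, quaternions}

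\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wu--Ye and Wise that closed graph
$3$-manifolds have linear fundamental groups. A variant of the argument shows
that, in the nongeometric case, a subgroup of finite index embeds in
$\GL_4(\R)$.
\end{abstract}

\maketitle

\section*{Introduction}

To say that a group is \emph{linear} over a field $k$ is to say that it is
isomorphic to a subgroup of some $\GL_n(k)$. For finitely generated groups this
has strong consequences, among them residual finiteness \cite{Mal40} and the
Tits alternative \cite{Tit72}. Free groups, surface groups and finitely
generated virtually special groups \cite{HW08} all have the property. It need
not survive amalgamation, although there are useful sufficient conditions, due
among others to Shalen \cite{Sha79} and to Douba and Tsouvalas \cite{DT26}.

For $3$-manifold groups the problem goes back to Thurston, who proposed
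$\GL_4(\R)$ as a common target \cite[Problem~3.33(A)]{Kir97}. Button
\cite{But14} found closed graph manifolds for which this target is too small.
With no bound on the dimension, the answer was known to be positive for
geometric manifolds \cite{AFW15}. Virtual specialness then took care of mixed
manifolds \cite{PW18}, of graph manifolds with boundary \cite{PW14}, and of
nonpositively curved graph manifolds \cite{Liu13}.

The other closed graph manifolds were dealt with in October 2026 by Wu and Ye
\cite{WY26} and, independently, by Wise \cite{Wis26a}. Both proofs represent a
subgroup of finite index, in dimensions $73$ and $5$ respectively. Wise's is the
shorter of the two, and our aim is to give a simpler one still.

Throughout, a \emph{graph manifold} is a connected irreducible $3$-manifold
whose JSJ pieces are Seifert fibered. It is \emph{nongeometric} if it carries
none of Thurston's eight geometries. We write $\HH$ for Hamilton's quaternions.

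\begin{theorem}[Main theorem]\label{thm:main}
The fundamental group of a closed graph manifold $M$ is linear over $\C$. If $M$
is nongeometric, then it has a finite cover $\widehat M$ with
\[
 \pi_1(\widehat M)\hookrightarrow\GL_5(\HH)\leq\GL_{10}(\C)\leq\GL_{20}(\R).
\]
\end{theorem}

Adding trivial summands gives the dimension $73$ of \cite{WY26}. The known
reduction to graph manifolds, which is spelled out in \cite[\S5]{Wis26a}, then
yields the general statement.

\begin{corollary}
Every compact $3$-manifold has a fundamental group that is linear over $\C$.
\end{corollary}

With a little more work, the same method reaches the dimension that Thurston
proposed. As far as we know, the following result is new. It is not used in the
proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:four}
Every closed nongeometric graph manifold has a finite cover whose fundamental
group embeds in $\GL_4(\R)$.
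\end{theorem}

\begin{remark}
By Button's examples, the cover in Theorem~\ref{thm:four} cannot be omitted. As
in \cite{WY26,Wis26a}, we get no uniform bound on the dimension needed for
$\pi_1(M)$ itself.
\end{remark}

Our outline is the one common to \cite{WY26} and \cite{Wis26a}. On a block
$\Sigma\times S^1$, one summand carries the hyperbolic holonomy of $\Sigma$, and
on a second summand the fiber acts as a central element of a Heisenberg group.
Crossing a torus exchanges the two roles. Faithfulness is read off from a
leading coefficient, by Shalen's method \cite{Sha79}. From Wise we take the
sizes $2+3$ of the summands and the rank-one perturbation of the exchange. Two
changes remove much of the remaining work.

First, the natural matrices violate the surface relation in two ways: by a sign,
and by a multiple of the fiber. Over $\HH$ the whole error is one commutator,
which one handle absorbs. So any cusped hyperbolic metric on any base of
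positive genus will do. We need neither the second finite cover of
\cite{Wis26a}, which makes the number of boundary circles even, nor its
coverings of the modular torus and its count of signs. Cancelling the sign with
two anticommuting matrices is an idea of Wu and Ye \cite[\S3.1]{WY26}. Treating
those matrices as quaternion scalars lets the perturbation keep rank one.

Second, in coordinates dual to the two fibers all gluings look alike, and a
single involution realizes all of them. It replaces the edge-by-edge gluing
maps, the extraction of roots and the signed shears of
\cite[\S\S3--4]{Wis26a}. Standard frames at the edges are also used in
\cite[\S3.3]{WY26} and \cite{Wis26b}, and a swap is combined with a shear in
\cite[Theorem~2.1]{DT26}.

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:combination}
and~\ref{sec:blocks}, and Theorem~\ref{thm:four} in Section~\ref{sec:four}. We
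use no result proved in \cite{WY26} or \cite{Wis26a} for either theorem.

\subsection*{AI tool disclosure}
This paper was written by an AI model. It has not been refereed or checked by
computer.

\section{A combination theorem}\label{sec:combination}

\subsection*{Graphs of groups and reduced words}

Let $\cG$ be a graph of countable groups over a finite connected graph with at
least one edge. An oriented edge $e$ has an origin $o(e)$, a terminus $t(e)$ and
a reverse $\bar e$. Its group $G_e=G_{\bar e}$ comes with an injection
$\iota_e\colon G_e\to G_{o(e)}$, whose image we call $H_e$. Following
\cite[Chapter~I, \S5.1]{Ser03}, form the group generated by the vertex groups
and the oriented edges, subject to
\begin{equation}\label{eq:relations}
 e\bar e=1,\qquad \iota_e(h)\,e=e\,\iota_{\bar e}(h)\quad(h\in G_e).
\end{equation}
Then $\pi_1(\cG,v_*)$ is the subgroup of elements
\begin{equation}\label{eq:word}
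 \gamma=g_0e_1g_1\cdots e_kg_k,
\end{equation}
where $e_1\cdots e_k$ is a closed edge path at $v_*$, $g_0\in G_{v_*}$ and
$g_j\in G_{t(e_j)}$. If $k$ is as small as possible, the word is
\emph{reduced}: for no $j$ do we have both $e_{j+1}=\bar e_j$ and
$g_j\in H_{\bar e_j}$. Otherwise \eqref{eq:relations} would remove two edges.

\subsection*{The gluing involution}

Fix $n\geq4$. Let $E_{ij}$ be the $n\times n$ matrix units, and let $S$ be the
permutation matrix of $(1\;3)(2\;n)$. Consider the column and the row
\[
 x=(1,0,1,0,\dots,0)^{\mathsf T},\qquad \lambda=(0,1,0,\dots,0,-1).
\]
For real $s,t,u$, put
\[
 T(s,t)=I+sE_{12}+tE_{3n},\qquad R=x\lambda,\qquad X=S+uR.
\]
Note that $T$ is an injective homomorphism from $\R^2$ to $\GL_n(\R)$.

\begin{lemma}\label{lem:X}
We have $X^2=I$ and $T(s,t)X=XT(t,s)$. Moreover, $RDR=(\lambda Dx)R$ for every
$n\times n$ matrix $D$ over $\HH$.
\end{lemma}

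\begin{proof}
Since $Sx=x$, $\lambda S=-\lambda$ and $\lambda x=0$, we have $SR+RS=0$ and
$R^2=0$. This gives the first identity. The second holds because
$T(s,t)S=ST(t,s)$ and every $T(s,t)$ fixes both $x$ and $\lambda$. The third
holds because the real entries of $x$ commute with the quaternion $\lambda Dx$.
\end{proof}

\subsection*{Combining the vertex representations}

\begin{theorem}[Combination theorem]\label{thm:combination}
Let $\mathbb K$ be $\R$ or $\HH$. Suppose given a homomorphism
$\rho_v\colon G_v\to\GL_n(\mathbb K)$ for each vertex $v$, and a matrix
$L_e\in\GL_n(\mathbb K)$ and a homomorphism $s_e\colon G_e\to\R$ for each
oriented edge $e$. Assume the following whenever $o(e)=o(f)=v$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item The map $(s_e,s_{\bar e})\colon G_e\to\R^2$ is injective, and
\[
 L_e^{-1}\rho_v(\iota_e(h))L_e=T\bigl(s_e(h),s_{\bar e}(h)\bigr)
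 \qquad(h\in G_e).
\]
\item If $g\in G_v$ and $\lambda L_e^{-1}\rho_v(g)L_f\,x=0$, then $e=f$ and
$g\in H_e$.
\end{enumerate}
Then $\pi_1(\cG,v_*)$ embeds in $\GL_n(\mathbb K)$.
\end{theorem}

\begin{proof}
Send $g\in G_v$ to $\rho_v(g)$, and send $e$ to $L_eXL_{\bar e}^{-1}$. By (i)
and the first two identities of Lemma~\ref{lem:X}, the relations
\eqref{eq:relations} are respected. We obtain a representation $\rho^u$ for each
$u\in\R$. As the group is countable, it suffices to show that each
$\gamma\neq1$ is killed by $\rho^u$ for only finitely many $u$. Write $\gamma$
as a reduced word \eqref{eq:word}.

Suppose that $k=0$ and $\rho_{v_*}(\gamma)=I$. Take any edge $e$ at $v_*$. Since
$\lambda x=0$, condition (ii) gives $\gamma\in H_e$, and then (i) gives
$\gamma=1$, a contradiction.

If $k\geq1$, then
\[
 \rho^u(\gamma)=P\,XD_1X\cdots D_{k-1}X\,Q,\qquad
 D_j=L_{\bar e_j}^{-1}\,\rho_{t(e_j)}(g_j)\,L_{e_{j+1}},
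\]
where $P$ and $Q$ are invertible and independent of $u$. This is a polynomial in
$u$. By Lemma~\ref{lem:X}, its coefficient of $u^k$ is
\[
 P\,RD_1R\cdots D_{k-1}R\,Q=P\,(\lambda D_1x)\cdots(\lambda D_{k-1}x)\,R\,Q.
\]
The word is reduced, so each scalar $\lambda D_jx$ is nonzero by (ii). Hence the
polynomial is nonconstant, and it equals $I$ for only finitely many real $u$.
\end{proof}

\section{Product Seifert blocks and the main theorem}\label{sec:blocks}

Call a closed connected $3$-manifold a \emph{product-block manifold} if it is
obtained from finitely many blocks $\Sigma_v\times S^1$ by gluing their boundary
tori in pairs, so that the two fibers on a gluing torus are never parallel. Here
each $\Sigma_v$ is a compact connected orientable surface with positive genus
and nonempty boundary.

By van Kampen's theorem, the fundamental group of such a manifold is that of a
graph of groups with $G_v=\pi_1(\Sigma_v)\times\Z$ and $G_e\cong\Z^2$. We verify
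the hypotheses of Theorem~\ref{thm:combination} with $n=5$ and $\mathbb K=\HH$.

\subsection{Torus gluings}

The two fibers on the torus of $e$ form a basis of $G_e\otimes\R$. Let
$s_e\colon G_e\to\R$ take the value $0$ on the fiber from the side of $o(e)$,
and $1$ on the fiber from the other side. Then $s_e,s_{\bar e}$ is the dual
basis, so $(s_e,s_{\bar e})$ is injective.

Now fix a vertex $v$, and let $e,f$ range over the edges with origin $v$. Write
$G_v=F\times\langle z\rangle$, where $z$ is the fiber and
\[
 F=\pi_1(\Sigma_v)=\Bigl\langle a_1,b_1,\dots,a_r,b_r,\ c_e\ \Bigm|\
 \prod_{j=1}^r[a_j,b_j]\prod_ec_e=1\Bigr\rangle,\qquad
 H_e=\langle c_e,z\rangle.
\]
Here $r\geq1$, the edges are taken in a fixed order, and
$[a,b]=aba^{-1}b^{-1}$. In the coordinates $(s_e,s_{\bar e})$, the element $z$
is $(0,1)$ and $c_e$ is some pair $(p_e,q_e)$. By injectivity, $p_e\neq0$.
Condition (i) now amounts to
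\begin{equation}\label{eq:goal}
 L_e^{-1}\rho_v(z)L_e=T(0,1),\qquad L_e^{-1}\rho_v(c_e)L_e=T(p_e,q_e).
\end{equation}

\subsection{Representations of the vertex groups}\label{sec:vertex}

Give the interior of $\Sigma_v$ any complete hyperbolic metric of finite area.
Its holonomy $F\to\PSL_2(\R)$ sends each $c_e$ to a parabolic element; see
\cite{Bea95}. Lift the images of $a_j,b_j,c_e$ to matrices $A_j,B_j,C_e$ in
$\SL_2(\R)$, taking each $C_e$ unipotent. Then
\begin{equation}\label{eq:sign}
 \prod_j[A_j,B_j]\prod_eC_e=\epsilon I_2,\qquad \epsilon=\pm1.
\end{equation}
Since $p_e\neq0$, there is $\ell_e\in\GL_2(\R)$ with
$\ell_e^{-1}C_e\ell_e=\left(\begin{smallmatrix}1&p_e\\0&1\end{smallmatrix}\right)$.

Choose quaternions $\mu,\nu$ with $[\mu,\nu]=\epsilon$, namely $1,1$ or
$\mathbf i,\mathbf j$. Put $q=\sum_eq_e$ and
\[
 \eta(a,b,c)=\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix}.
\]
The matrices $\eta(0,0,c)$ are central among these, and
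$[\eta(a,0,0),\eta(0,b,0)]=\eta(0,0,ab)$. Define
\begin{align*}
 \rho_v(a_1)&=\mu A_1\oplus\eta(-q,0,0),&
 \rho_v(c_e)&=C_e\oplus\eta(0,0,q_e),\\
 \rho_v(b_1)&=\nu B_1\oplus\eta(0,1,0),&
 \rho_v(z)&=I_2\oplus\eta(0,0,1),
\end{align*}
and send $a_j,b_j$ to $A_j\oplus I_3$, $B_j\oplus I_3$ for $j>1$. Quaternion
scalars commute with real matrices, so the surface relator is sent to
\[
 [\mu,\nu]\,\epsilon I_2\ \oplus\ \eta\Bigl(0,0,-q+\sum_eq_e\Bigr)=I_5.
\]
Also, $\rho_v(z)$ commutes with the images of the other generators. Thus
$\rho_v\colon G_v\to\GL_5(\HH)$ is a homomorphism. It satisfies \eqref{eq:goal}
with $L_e=\ell_e\oplus I_3$.

\subsection{Peripheral detection}

\begin{lemma}\label{lem:cusp}
Let $Y\in\GL_2(\R)$ represent the holonomy of $w\in F$. If
$(\ell_e^{-1}Y\ell_f)_{21}=0$, then $e=f$ and $w\in\langle c_e\rangle$.
\end{lemma}

\begin{proof}
The fixed point of $c_e$ is $\ell_e(\infty)$, so the hypothesis says that $w$
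takes the fixed point of $c_f$ to that of $c_e$. Disjoint horocyclic
neighborhoods of the cusps lift to an invariant family of disjoint horodiscs.
Two horodiscs with the same center meet, so $w$ takes the horodisc of $c_f$ to
that of $c_e$. Hence the two cusps coincide, and $w$ lies in the stabilizer
$\langle c_e\rangle$ of that horodisc.
\end{proof}

Let $g=wz^m\in G_v$ with $w\in F$, and put $D=L_e^{-1}\rho_v(g)L_f$. Then $D$ is
the direct sum of an upper triangular $3\times3$ block and an upper left block
$\omega\,\ell_e^{-1}Y\ell_f$. Here $\omega$ is a nonzero quaternion and $Y$
represents the holonomy of $w$. Therefore
\[
 \lambda Dx=D_{21}+D_{23}-D_{51}-D_{53}=\omega\,(\ell_e^{-1}Y\ell_f)_{21},
\]
and condition (ii) follows from Lemma~\ref{lem:cusp}.

\subsection{Combination and finite covers}

Both hypotheses of Theorem~\ref{thm:combination} have been checked, and we
obtain the following.

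\begin{proposition}[Product-block case]\label{prop:blocks}
The fundamental group of a product-block manifold embeds in $\GL_5(\HH)$.\qed
\end{proposition}

It remains to quote the standard covering lemma, which is also the starting
point of both earlier proofs.

\begin{lemma}[{Kapovich--Leeb \cite[Lemma~2.1]{KL98}}]\label{lem:cover}
A closed nongeometric graph manifold has a finite orientable cover whose JSJ
pieces are products of a circle with orientable surfaces of genus at least two
with nonempty boundary.
\end{lemma}

The fibers of adjacent JSJ pieces are not parallel, so this cover is a
product-block manifold.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $M$ is geometric, then it is finitely covered by an orientable Seifert or Sol
manifold, and the groups of these manifolds are linear over $\C$ \cite{AFW15}.
If $M$ is nongeometric, then Lemma~\ref{lem:cover} and
Proposition~\ref{prop:blocks} provide $\widehat M$. In both cases a subgroup of
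finite index in $\pi_1(M)$ has a faithful finite-dimensional complex
representation. The induced representation of $\pi_1(M)$ is again faithful and
finite-dimensional.
\end{proof}

\section{Four-dimensional construction}\label{sec:four}

We now apply Theorem~\ref{thm:combination} with $n=4$ and $\mathbb K=\R$. The
sign is removed by the double cover of \cite[\S5]{Wis26a}. The new point is that
the middle coordinate of the Heisenberg summand can be found inside the holonomy
summand.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemma~\ref{lem:cover}, we may start with a product-block manifold.

\smallskip\noindent\emph{Step 1: removing the sign.}
Map its group onto $\Z/2$ by sending the generator $a_1$ of every block to $1$,
and all other generators and all edges to $0$. The associated double cover is a
product-block manifold. Each base $\Sigma$ is replaced by a connected double
cover $\Sigma'$, in which every boundary circle has two lifts.

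Give $\Sigma'$ a metric pulled back from $\Sigma$. The group $\pi_1(\Sigma)$ is
free, so its holonomy lifts to a homomorphism into $\SL_2(\R)$. On restricting
to $\pi_1(\Sigma')$, the boundary traces occur in equal pairs. Thus an even
number of boundary matrices must be negated to make them all unipotent. So we
may assume that $\epsilon=1$ in \eqref{eq:sign} for every block, and we return
to the notation of \S\ref{sec:vertex}.

\smallskip\noindent\emph{Step 2: the vertex representations.}
Using blocks of sizes $2,1,1$, consider the real matrices
\[
 [Y,y,\phi,t]=\begin{pmatrix}Y&0&y\\ \phi&1&t\\0&0&1\end{pmatrix},
 \qquad Y\in\GL_2(\R).
\]
They form a group $J$ on which $Y$ is multiplicative and in which
$T(0,t)=[I,0,0,t]$ is central. Write $\widetilde Y=[Y,0,0,0]$.

The loops $a_1,b_1$ are not peripheral, so $A_1,B_1$ are hyperbolic and hence
diagonalizable over $\R$. Choose a row eigenvector $\phi$ of $B_1$, and then a
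column eigenvector $y$ of $A_1$ with $\phi y=1$. Divide $A_1$ and $B_1$ by the
corresponding eigenvalues. This changes neither their projective classes nor
their commutator, and now $A_1y=y$ and $\phi B_1=\phi$. Put
\[
 \alpha=[I,0,-q\phi,0],\qquad \beta=[I,y,0,0].
\]
Then $\alpha$ commutes with $\widetilde B_1$, $\beta$ commutes with
$\widetilde A_1$, and $[\alpha,\beta]=T(0,-q)$. Consequently
\[
 [\widetilde A_1\alpha,\widetilde B_1\beta]
 =\widetilde A_1\widetilde B_1[\alpha,\beta]
   \widetilde A_1^{-1}\widetilde B_1^{-1}
 =[\widetilde A_1,\widetilde B_1]\,T(0,-q).
\]
By this identity and \eqref{eq:sign}, the assignments
\[
 a_1\mapsto\widetilde A_1\alpha,\qquad b_1\mapsto\widetilde B_1\beta,\qquad
 c_e\mapsto\widetilde C_e\,T(0,q_e),\qquad z\mapsto T(0,1),
\]
with $a_j\mapsto\widetilde A_j$ and $b_j\mapsto\widetilde B_j$ for $j>1$, define
a homomorphism $\rho_v\colon G_v\to J$. It satisfies \eqref{eq:goal} with
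$L_e=\widetilde\ell_e$, so condition (i) holds.

\smallskip\noindent\emph{Step 3: detection.}
Every $D\in J$ has $D_{23}=D_{41}=D_{43}=0$, so $\lambda Dx=D_{21}$. For
$D=L_e^{-1}\rho_v(wz^m)L_f$, the upper left block is $\ell_e^{-1}Y\ell_f$, where
$Y$ represents the holonomy of $w$. Lemma~\ref{lem:cusp} gives condition (ii),
and Theorem~\ref{thm:combination} gives the embedding in $\GL_4(\R)$.
\end{proof}

\end{document}
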